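# Grand-canonical Number Statistics of a Photon Bose-Einstein Condensate at Any Dye Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the number statistics of a photon Bose-Einstein condensate from the multimode master equation of an extended dye layer, including pumping and cavity loss. The size of the particle reservoir, so far an input or a fit parameter, is shown to grow as the logarithm of the photon lifetime, with an explicit coefficient. When this logarithm is large, we obtain the condensate distribution in closed form throughout the crossover from canonical to grand-canonical behavior. At any fixed dye concentration, sufficiently good mirrors allow the condensate fraction and the relative number fluctuations to approach unity together. Without loss, canonical statistics is only a transient, and the intensity correlations decay as a universal function of the logarithm of the delay.

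---

An ideal Bose gas that exchanges particles with an unlimited reservoir keeps its thermal number fluctuations below the condensation temperature. Whether this grand-canonical fluctuation catastrophe can occur in nature was long in doubt [1]. Photon condensates in dye microcavities [2] provide a setting for it, because absorption and emission convert photons into molecular excitations and back. Schmitt *et al.* [3] observed relative fluctuations of about 45% at a condensate fraction near 0.6. They also found that the fluctuations die out once the condensate outgrows its reservoir.

The theory of this crossover couples one mode equally to $M$ molecules at a fixed total excitation number $X$ [4,5]. The photon number then has the distribution

$$P_n\propto\binom{M}{X-n}q^{-n},\qquad q=e^{\hbar\Delta/k_BT},\tag{1}$$

where $\Delta$ is the detuning of the cavity cutoff from the zero-phonon line. For large $M$ this is a Gaussian of variance $M_{\rm eff}=vM$, cut off at $n=0$, with $v=[2+2\cosh(\hbar\Delta/k_BT)]^{-1}$. Fluctuations comparable to the mean $\bar n$ require $\bar n^2\lesssim M_{\rm eff}$. Later work has added interactions [6], pumping and loss [7–9], a fluctuation-dissipation relation [10], and most recently a free-energy description [11].

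These calculations do not determine $M$. Reference [4] identifies it with the roughly $10^8$ molecules in the ground mode volume. The fits of Ref. [3] needed $10^9$–$10^{10}$, which its authors attributed to distant molecules coupled through transversally excited photons. The dye layer itself holds far more molecules still. A spatially resolved model exists [12], and slow relaxation of its mean populations has been reported [13], while Ref. [11] also gives a local free-energy estimate for photons at rest in a box. To our knowledge, neither the reservoir size nor the condensate distribution has been derived from spatially resolved dynamics.

Here, we derive both, without a moment closure, a linearization or a single-mode approximation. The reservoir consists of the molecules that exchange a photon with the cavity within a given time. In a lossy cavity this time is the photon lifetime, and in a lossless one it is the time of observation. The results are limit theorems for the master equation, proved in the Supplemental Material.

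We use the rate model of Keeling and Kirton [12] for one polarization, with immobile molecules and uniform pumping. Lengths are measured in oscillator lengths of the trap. The Hermite-Gauss modes $\psi_k$, with $k=(k_1,k_2)$, lie $|k|=k_1+k_2$ quanta $\hbar\Omega$ above the cutoff, and we put $b=\hbar\Omega/k_BT$. The dye is divided into square cells of side $d$, one of them centered on the axis, each containing $\nu\ge1$ molecules. The ground mode area thus holds $M_0=\pi\nu/d^2$ molecules.

A configuration $\eta$ specifies the photon numbers $n_k$ and the molecular states $\sigma_j\in\{0,1\}$. The transition rates are

$$\begin{aligned}
&\text{emission by }j\text{ into }k: && c_{jk}\,\sigma_j(n_k+1),\\
&\text{absorption by }j\text{ from }k: && qe^{b|k|}c_{jk}\,(1-\sigma_j)n_k,\\
&\text{pumping and decay of }j: && \Gamma p\,(1-\sigma_j)\quad\text{and}\quad\Gamma(1-p)\,\sigma_j,\\
&\text{loss from }k: && \kappa n_k .
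\end{aligned}\tag{2}$$

The first two obey the Kennard-Stepanov relation. The coupling $c_{jk}$ is an Einstein coefficient $B_k$ times the average of $\pi|\psi_k|^2$ over the cell of molecule $j$. We assume that $B_k$ lies between fixed positive multiples of $Be^{-\gamma|k|}$, with $0<\gamma\le b$. A flat absorption spectrum has $\gamma=b$, and one that rises with frequency has $\gamma<b$.

To a time $t$ we assign the reservoir size

$$M(t)=M_0\Lambda(t),\qquad \Lambda(t)=\max\Big\{\ln\big(Bt\sqrt{M_0}\big),\ \coth(\gamma/2)\ln(Bt)\Big\},\tag{3}$$

and write $M_{\rm eff}(t)=vM(t)$. The first entry counts the molecules reached by the Gaussian tail of the condensate, and the second those reached by the thermal cloud.

We study $\Lambda\to\infty$ at fixed $b,\gamma,q,d$, while $Bt$ and $\nu$ may vary in any way. This includes long times at fixed concentration, and also dense dye at fixed time. The layer may be any finite set of cells that includes those centered in $r^2\le2\Lambda$. The modes are cut off at $|k|\le K$, for any $K$ with $\Lambda\le K\le e^{\sqrt\Lambda}$. Neither cutoff affects the results.

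We measure the condensate number and the pump strength by $x$ and $a$, where

$$n_*=\sqrt{M_{\rm eff}(t)},\qquad x=\frac{n_0}{n_*},\qquad \frac{p}{1-p}=q\,e^{a/n_*}.$$

With $\Phi$ the standard normal distribution function, the scaled form of Eq. (1) is

$$\rho_y(x)=\frac{e^{-(x-y)^2/2}}{\sqrt{2\pi}\,\Phi(y)},\qquad x\ge0.\tag{4}$$

Here $y$ is the scaled excitation number. Our first result concerns the driven steady state.

**Theorem 1.** *Fix $a\in\mathbb R$ and $\theta=\kappa/\Gamma\in(0,\infty)$, and put $t=1/\kappa$. As $\Lambda\to\infty$, the steady-state distribution of $x$ converges, together with all its moments, to*

$$\mathcal P(x)=\frac1Z\int_{-\infty}^{\infty}e^{ay-\theta y^2/2}\,\Phi(y)^{1-\theta}\,\rho_y(x)\,dy,\tag{5}$$

*where $Z$ normalizes. The mean number of photons in excited modes stays bounded.*

In particular, $g^{(2)}(0)$ converges to the ratio of the second moment of $\mathcal P$ to its squared mean. Three limits of Eq. (5) connect it with the known regimes:

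- For $a\to-\infty$ it becomes exponential with mean $1/|a|$, so that $g^{(2)}(0)\to2$.
- For $a\to+\infty$ it becomes Gaussian, with photon number variance $M_{\rm eff}(1/\kappa)\,(1+\Gamma/\kappa)$. The last factor also follows from linearized homogeneous rate equations such as those of Refs. [7,9]. What is new here is the value of $M_{\rm eff}$.
- For $\theta\to\infty$ at fixed $a/\theta>0$ it reduces to a single $\rho_y$. This recovers Eq. (1), now with $M=M(1/\kappa)$.

Theorem 1 removes a restriction of the earlier theory. There, at fixed dye and detuning, raising the condensate fraction toward unity always drives $g^{(2)}(0)$ to 1. According to Eq. (3), the grand-canonical range $\bar n\ll n_*$ instead widens without bound as $\kappa$ and $\Gamma$ decrease. Let $\kappa\to0$ at fixed concentration and fixed $\theta$, and let $a\to-\infty$ sufficiently slowly. Then

$$\bar n\to\infty,\qquad \bar n/\langle N\rangle\to1,\qquad g^{(2)}(0)\to2,$$

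where $N$ is the total photon number. This is the full fluctuation catastrophe, at any dye concentration.

For $\kappa=0$ and $a<0$, the rates (2) satisfy detailed balance with the grand-canonical product distribution. This is the unique steady state if $\Gamma>0$, and we also use it when $\Gamma=0$. The condensate number is then Bose-Einstein distributed for every $\bar n$. Our second result shows how canonical statistics nevertheless appears in a measurement of finite duration.

**Theorem 2.** *Let $\kappa=0$ and $t=\tau$. Suppose that $\Lambda\to\infty$, $\Gamma\tau\to0$ and $M_{\rm eff}(\tau)/\bar n^2\to\alpha^2$, with $0<\alpha<\infty$. Then*

$$g^{(2)}(\tau)\to\mathcal G(\alpha)=\alpha^3e^{-\alpha^2/2}\int_{-\infty}^{\infty}e^{-\alpha y}\,\frac{[y\Phi(y)+\Phi'(y)]^2}{\Phi(y)}\,dy.\tag{6}$$

*The histogram of $x$ along one trajectory of duration $\tau$ approaches $\rho_y$, in mean square for every bounded continuous test function. The parameter $y$ is fixed by the initial configuration and has limiting density $\alpha e^{-\alpha y-\alpha^2/2}\Phi(y)$.*

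Each record thus follows Eq. (1), with a reservoir $M(\tau)$ that depends on its duration. For small $\alpha$ one has $\mathcal G\simeq2-\alpha^2$, so the correlations fall linearly in $\ln\tau$. This is the signature of $1/f$ noise, and it arises by the familiar mechanism of rates spread uniformly on a logarithmic scale [14]. For large $\alpha$ one has $\mathcal G\simeq1+\alpha^{-2}$, a tail proportional to $1/\ln\tau$. At fixed concentration, the decay occurs at

$$\ln(B\tau)\sim\frac{\bar n^2}{vM_0\coth(\gamma/2)}.$$

A condensate that appears canonical therefore explores its grand-canonical distribution after an exponentially long time.

For the cavity of Ref. [3], $b\approx6\times10^{-3}$ and $M_0\sim10^8$ at $10^{-3}$ mol/l. With $\gamma=b$, the two prefactors in Eq. (3) are about $10^8$ and $3\times10^{10}$, which bracket the fitted reservoir sizes. We do not claim to explain those fits. Typical rates, $B\sim3\times10^4\,\mathrm{s}^{-1}$ and $\kappa\sim2\times10^9\,\mathrm{s}^{-1}$ [8], give $B\sqrt{M_0}/\kappa\sim0.1$, so these experiments lie outside the limit treated here. A quantitative test requires lower loss or stronger coupling.

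In conclusion, the particle reservoir of a photon condensate is set by a time scale, and its size is given by Eq. (3). This replaces the fit parameter of Ref. [3], fixes the counting statistics in the presence of pumping and loss, and extends grand-canonical fluctuations to condensate fractions arbitrarily close to unity without adding dye.

In future work, it would be useful to find the corrections at moderate $\Lambda$ and to include a finite pump spot. Photon interactions [6] and molecular diffusion, both neglected here, should eventually modify the logarithmic growth.

## Supplemental Material

The strategy is to establish local equilibrium from a Dirichlet form bound by moving particles along paths, and then to average the slow variable. These tools come from the theory of hydrodynamic limits [15]. Below, $\Lambda$ is large. Positive constants $c,C$ may depend on the fixed parameters and test functions, but not on $\nu,B,t,K$ or the layer.

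**Couplings.** Put $R^2=\coth(\gamma/2)>1$, and let $r_j$ be the distance from the axis to the center of the cell of molecule $j$. Mehler's formula reads

$$\sum_ke^{-\gamma|k|}\pi|\psi_k(r)|^2=\frac{e^{-r^2/R^2}}{1-e^{-2\gamma}}.\tag{S1}$$

Also $c_{j0}=B\exp[-r_j^2+O(1+r_j)]$, and normalization of the modes gives $c_{jk}\le CBe^{-\gamma|k|}$.

The normalized Hermite functions satisfy $h_l(\xi)=(2/l)^{1/4}\pi^{-1/2}[\cos(\sqrt{2l+1}\,\xi-l\pi/2)+o(1)]$, uniformly on bounded intervals [16]. Hence every molecule $i$ of the central cell has

$$c_{ik}\ge cBe^{-\gamma|k|}/(1+|k|).\tag{S2}$$

Let $A$ and $A'$ be the sets of molecules with $r_j^2\le\Lambda-\Lambda^{3/4}$ and $r_j^2\le\Lambda+\Lambda^{3/4}$, respectively. Both $v|A|/n_*^2$ and $v|A'|/n_*^2$ tend to 1.

Define $w_j=n_*c_{j0}+\sum_kc_{jk}$. For $j\notin A'$, Eqs. (3) and (S1) give $tw_j\le\exp[-(r_j^2-\Lambda)/2R^2]$. Summing over cells,

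$$t\sum_{j\notin A'}w_j\le\nu e^{-c\Lambda^{3/4}}=o(n_*^2).$$

Write $N_{\rm th}=N-n_0$. The total emission rate of the outer molecules is at most

$$J(\eta):=\sum_{j\notin A'}\sum_kc_{jk}(n_k+1)\le o(n_*^2/t)\,(1+x+N_{\rm th}).\tag{S3}$$

**Reference distribution.** For $\alpha>0$, let $Q$ be the following product distribution. Mode $k$ is geometric with ratio $z_k=e^{-\alpha/n_*-b|k|}$. Molecules in $A'$ are excited with odds $qz_0$, and the others with odds $p/(1-p)$. From here on, brackets and $\|\cdot\|$ denote the mean and the $L^2$ norm in $Q$.

Let $m$ and $m'$ count the excited molecules in $A$ and $A'$. With $p_c=q/(1+q)$, so that $v=p_c(1-p_c)$, define

$$u=\frac{m-p_c|A|}{n_*},\qquad y=x+u,\qquad Y=\frac{N+m'-p_c|A'|}{n_*}.$$

Under $Q$, all moments of $x$, $u$ and $N_{\rm th}$ are bounded. In the limit, $x$ is exponential with rate $\alpha$, and $u$ is an independent Gaussian with mean $-\alpha$ and variance 1. Since $|A'\setminus A|=o(n_*^2)$, we have $Y-y\to0$ in every $L^l(Q)$, $l<\infty$.

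Denote by $\nabla_{jk}f$ the change of a function $f$ under emission from $j$ into $k$, and by $\nabla_jf$ its change under pumping of $j$. Set

$$D_{jk}=\langle\sigma_j(n_k+1)(\nabla_{jk}f)^2\rangle,\qquad F_j=p\langle(1-\sigma_j)(\nabla_jf)^2\rangle,$$

$$\mathcal E(f)=\sum_{j,k}c_{jk}D_{jk}+\Gamma\sum_jF_j.$$

Let $T_j$ be emission from $j$ into the ground mode, and define

$$G_j=\langle\sigma_j\chi\,(f\circ T_j-f)^2\rangle,\qquad\chi=\min\{1,(n_0+1)/n_*\}.$$

**Lemma 1.** *For every $f$, $\ \sum_{j\in A}G_j\le e^{-c\Lambda^{3/4}}\,t\,\mathcal E(f)$.*

*Proof.* Suppose that the first entry of Eq. (3) is the maximum. Then $tn_*c_{j0}\ge e^{c\Lambda^{3/4}}$ on $A$, and $G_j\le D_{j0}/n_*$ gives the claim.

Otherwise $Bt=e^{\Lambda/R^2}$. Modes with $|k|>\Lambda$ contribute at most $C\Lambda e^{-\gamma\Lambda}$ to Eq. (S1). This is negligible on $A$, because $\gamma>1/R^2$. So each $j\in A$ has a mode $k=k(j)$, with $|k|\le\Lambda$, such that $tc_{jk}\ge e^{c\Lambda^{3/4}}$. For central $j$ we take $k(j)=0$. By Eq. (S2), every central $i$ also has $tc_{ik},\,tc_{i0}\ge e^{c\Lambda^{3/4}}$, after decreasing $c$.

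If $k(j)=0$, we use $G_j\le D_{j0}$. If not, fix a central $i$ and realize $T_j$ by three transfers of an excitation:

$$\sigma_i=0:\quad j\to k,\ \ k\to i,\ \ i\to0;\qquad\qquad\sigma_i=1:\quad i\to0,\ \ j\to k,\ \ k\to i.$$

For each step, consider the endpoint at which the molecule involved is excited. It has weight $Q(\eta)$ or $Q(\eta)/q$, where $\eta$ is the initial configuration. For given $i$ and $j$, each step is used by at most two initial configurations. The Cauchy-Schwarz inequality thus gives

$$G_j\le C(D_{jk}+D_{ik}+D_{i0}).$$

Average over the $\nu$ central molecules and sum over $j$. The result is at most $C(1+|A|/\nu)e^{-c\Lambda^{3/4}}t\mathcal E(f)$, and $|A|/\nu=O(\Lambda)$. ∎

**Lemma 2.** *Let $fQ$ be probability distributions with $\|f\|\le C$ and $t\mathcal E(f)\le C$. Under $fQ$, all moments of $x$, $u$ and $N_{\rm th}$ are bounded. In every limit distribution, $x$ given $y$ has density $\rho_y$.*

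*Proof.* The moment bounds follow from the Cauchy-Schwarz inequality.

Take $\varphi(x,y)=x\zeta(x,y)$, with $\zeta$ smooth and compactly supported in $\mathbb R^2$, and write $\varphi^+=\varphi(x+1/n_*,y)$. For $j\in A$, the map $T_j$ conserves $y$ and satisfies $Q(\eta)=qQ(T_j\eta)$. Since $\varphi=0$ at $n_0=0$, a change of variables gives

$$\sum_{j\in A}\langle\sigma_j\varphi^+(f\circ T_j-f)\rangle=\big\langle f\,[\,q(|A|-m)\varphi-m\varphi^+]\big\rangle.\tag{S4}$$

We have $(\varphi^+)^2\le C\chi$. By Lemma 1, the left side is therefore at most $C(|A|\sum_{j\in A}G_j)^{1/2}=o(n_*)$ in modulus.

On the right, $q(|A|-m)-m=-(1+q)n_*u$. On the supports of $\varphi$ and $\varphi^+$ we have $m=(1+q)n_*^2(1+o(1))$. Dividing by $(1+q)n_*$ shows that any limit distribution $\omega$ obeys

$$\int[\partial_x\varphi+(y-x)\varphi]\,d\omega=0.$$

Equivalently, the measure $\tilde\omega=e^{(x-y)^2/2}\omega$ annihilates every $\partial_x(x\zeta)$. On $x\ge0$, every smooth compactly supported function whose $x$-integral vanishes for each $y$ has this form. Hence $\tilde\omega$ is Lebesgue measure on $x\ge0$ times a measure in $y$, which is the claim. ∎

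**The driven steady state.** Assume now the setting of Theorem 1, and choose $\alpha=1$. The process is irreducible. With $M_{\rm tot}$ molecules in the layer, the total excitation number $X$ rises at a rate at most $\Gamma M_{\rm tot}$ and falls at a rate at least $\kappa(X-M_{\rm tot})$. The Lyapunov functions $e^{sX}$ give a unique steady state $P$ with all exponential moments finite. For each finite system, all sums below therefore converge absolutely.

**Lemma 3.** *The density $f=P/Q$ satisfies $\|f\|\le C$ and $t\mathcal E(f)\le C$.*

*Proof.* Let $\mathcal L$ be the generator of Eq. (2). Stationarity gives $\langle f\mathcal Lf\rangle=0$.

Consider an emission or pumping step $\eta\to\eta'$, and write $f'=f(\eta')$. Let $W$ be its probability flux in $Q$, and $W'$ the flux of its reverse. For emission inside $A'$ and pumping outside $A'$, we have $W'=W$. For the remaining steps, $W'=We^{-(1+a)/n_*}$. The pair contributes

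$$-W'(f'-f)^2+(W-W')f(f'-f)\le-\tfrac14W(f'-f)^2+Cn_*^{-2}Wf^2$$

to $\langle f\mathcal Lf\rangle$, and the last term is absent when $W=W'$.

For loss steps we use $f(f'-f)\le(f'^2-f^2)/2$ and shift $n_k$. Altogether,

$$\tfrac14\mathcal E(f)\le\frac{C}{n_*^2}\big\langle f^2(\Gamma|A'|+J)\big\rangle+\frac\kappa2\Big\langle f^2\sum_k[z_k-(1-z_k)n_k]\Big\rangle.$$

Here $\sum_kz_k\le C$ and $\sum_k(1-z_k)n_k\ge c(x+N_{\rm th})$. With Eq. (S3), the normalized function $\hat f=f/\|f\|$ satisfies

$$t\mathcal E(\hat f)+\langle\hat f^2(x+N_{\rm th})\rangle\le C.\tag{S5}$$

It remains to bound $\|f\|$. Let $\mu=\hat f^2Q$, a probability distribution. We show in three steps that $\hat f\le C$ on a set of $\mu$-measure at least $0.6$. This suffices, because then $1/\|f\|=\langle\hat f\rangle\ge0.6/C$. All forms below are evaluated on $\hat f$.

*(i) Excited modes.* Let $S_k$ move one photon from mode $k\ne0$ to the ground mode, so that $Q(S_k\eta)=e^{b|k|}Q(\eta)$. Realize it through a central molecule $i$, absorbing first if $\sigma_i=0$ and emitting first otherwise. Comparing weights as in Lemma 1 gives

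$$\langle1_{n_k\ge1}(\hat f\circ S_k-\hat f)^2\rangle\le C(e^{-b|k|}D_{ik}+D_{i0}).$$

Average over $i$, and use Eqs. (S2) and (S5), $\gamma\le b$, and $\nu Bt\ge ce^{\Lambda/R^2}$. This yields

$$\mu(n_k\ge1)\le2e^{-b|k|}+CKe^{-\Lambda/R^2}.$$

The last term, summed over all modes, tends to zero. Since the mean of $N_{\rm th}$ in $\mu$ is bounded, there is a fixed finite set $\mathcal S$ of excited-mode configurations with $\mu(\mathcal S)\ge0.9$. By Eq. (S5), there is also a fixed $x_1\ge2$ with $\mu(x>x_1)\le0.1$.

*(ii) Ground mode.* Let $h^2$ be the average of $\hat f^2$ over the molecules in $Q$, at fixed photon numbers. Adding a ground mode photon at fixed molecular states can be realized by one step $T_j$ and one pumping step of $j$, for any $j\in A$. The triangle inequality, Lemma 1 and Eq. (S5) give

$$\big\langle\chi\,[h(n_0+1)-h(n_0)]^2\big\rangle\le\frac C{|A|}\sum_{j\in A}(G_j+F_j)\le\frac C{n_*^2}.$$

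On $\mathcal S\cap\{x\le x_1\}$, each photon configuration has $Q$-weight between $c/n_*$ and $C/n_*$. For each element of $\mathcal S$, sums over $n_0\le x_1n_*$ therefore obey

$$\sum h^2\le Cn_*,\qquad\sum\chi\,[h(n_0+1)-h(n_0)]^2\le C/n_*.$$

The first bound provides a point of $[n_*,x_1n_*]$ where $h\le C$. Summing increments from that point with the Cauchy-Schwarz inequality gives

$$h(n_0)^2\le C\Big[1+\ln_+\frac{n_*}{n_0+1}\Big].$$

The part of this region with $n_0+1\le\delta n_*$ thus has $\mu$-measure at most $C\delta\ln(e/\delta)$. For a small fixed $\delta$ this is below $0.1$. Hence $h\le C$ outside a set of $\mu$-measure $0.3$.

*(iii) Molecules.* Products of Bernoulli distributions with parameters in a compact subset of $(0,1)$ satisfy the logarithmic Sobolev inequality [17]

$$\mathbb E\big[g^2\ln(g^2/\mathbb Eg^2)\big]\le C\sum_j\mathbb E\big[(g|_{\sigma_j=1}-g|_{\sigma_j=0})^2\big],$$

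with $C$ independent of the number of factors. Applying it at fixed photon numbers gives $\int\ln(\hat f^2/h^2)\,d\mu\le C\sum_jF_j\le C$. The negative part of the integrand contributes at most $1/e$. By Markov's inequality, $\hat f\le Ch$ outside a set of $\mu$-measure $0.1$. Together with step (ii), this proves the lemma. ∎

**Proof of Theorem 1.** By Lemma 3, Lemma 2 applies to $P$. It remains to find the distribution of $y$. Let $\Psi$ be smooth, with compactly supported derivative. We evaluate $\langle f\,\mathcal L\Psi(Y)\rangle=0$ term by term.

Exchange inside $A'$, and pumping or decay outside $A'$, conserve $Y$. Taylor expansion shows that loss contributes $-\kappa[x\Psi'(y)+o(1)]$ to $\mathcal L\Psi(Y)$. Pumping and decay inside $A'$ contribute

$$\Gamma\left[\frac{p|A'|-m'}{n_*}\Psi'(Y)+\frac{p(|A'|-m')+(1-p)m'}{2n_*^2}\Psi''(Y)+O(n_*^{-1})\right]=\Gamma\big[(a-u)\Psi'(y)+\Psi''(y)+o(1)\big].$$

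The errors vanish in $L^2(Q)$, and hence also in $L^1(P)$.

Each exchange step outside $A'$ carries the net flux $(W-W')f-W'(f'-f)$ and changes $\Psi$ by $O(1/n_*)$. By Eq. (S3) and Lemma 3, the total contribution of these steps is at most

$$\frac C{n_*}\left[\frac{\langle fJ\rangle}{n_*}+\langle J\rangle^{1/2}\mathcal E(f)^{1/2}\right]=o(\kappa).$$

Every limit distribution therefore satisfies

$$\mathbb E\big[(a-u-\theta x)\Psi'(y)+\Psi''(y)\big]=0.$$

By Lemma 2, $x$ has conditional mean $\bar x(y)=y+\Phi'(y)/\Phi(y)$, and $u$ has conditional mean $-\Phi'(y)/\Phi(y)$. The marginal $\varrho$ of $y$ thus solves, in the sense of distributions,

$$\varrho'=\big[a-\theta y+(1-\theta)\Phi'/\Phi\big]\varrho.$$

Its only normalized solution is $\varrho\propto e^{ay-\theta y^2/2}\Phi(y)^{1-\theta}$. All subsequential limits therefore coincide with Eq. (5). The moment bounds of Lemma 2 give convergence of moments and the bound on $N_{\rm th}$. ∎

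**Proof of Theorem 2.** Choose the parameter of $Q$ equal to $-a$. It converges to the $\alpha$ of the theorem, and the estimates above are uniform for parameters in compact sets. Now $Q$ is the reversible equilibrium state, and $\mathcal E$ is the Dirichlet form of $\mathcal L$. The limiting density of $(x,y)$ is proportional to $e^{-\alpha y-(x-y)^2/2}$. So $y$ has the stated density, and $x$ given $y$ has density $\rho_y$.

Fix $\lambda\in(0,1]$ and a bounded continuous function $\varphi_0(x,y)\ge1$. Put $f=e^{\lambda\tau\mathcal L}\varphi_0/\langle\varphi_0\rangle$. The spectral theorem gives $\|f\|\le C$ and $\tau\mathcal E(f)\le C/\lambda$, so Lemma 2 applies.

For $\Psi$ as above, the spectral theorem and Eq. (S3) also give

$$\big\|(e^{\lambda\tau\mathcal L}-1)\Psi(Y)\big\|^2\le\tau\,\mathcal E(\Psi(Y))\le\frac{C\tau}{n_*^2}\big(\Gamma|A'|+\langle J\rangle\big)\to0.$$

By self-adjointness, $y$ has the same limit distribution under $fQ$ as under $\varphi_0Q/\langle\varphi_0\rangle$. For bounded continuous $\varphi(x)$, write $\bar\varphi(y)=\int\varphi\,\rho_y\,dx$. We obtain

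$$\big\langle\varphi_0(x(0),y(0))\,\varphi(x(\lambda\tau))\big\rangle\to\mathbb E\big[\varphi_0(x,y)\,\bar\varphi(y)\big].\tag{S6}$$

By linearity, this holds for all bounded continuous $\varphi_0$.

Both $\varphi_0=\varphi(x)$ and $\varphi_0=\bar\varphi(y)$ give the limit $\mathbb E\bar\varphi^2$. Expanding the square and using stationarity and dominated convergence, we find

$$\Big\langle\Big[\frac1\tau\int_0^\tau\varphi(x(t'))\,dt'-\bar\varphi(y(0))\Big]^2\Big\rangle\to0.$$

This is the statement about histograms.

Finally, the semigroup contracts $L^2(Q)$ and $\langle x^4\rangle$ is bounded, so truncation extends Eq. (S6) to $\varphi_0=\varphi=x$. Since $\langle x\rangle\to1/\alpha$, we get $g^{(2)}(\tau)\to\alpha^2\,\mathbb E[\bar x(y)^2]$, which is Eq. (6). ∎

**Limiting forms.** The derivative $\bar x'(y)$ is the variance of $\rho_y$ and lies in $(0,1)$. It tends to 1 as $y\to\infty$ and is asymptotic to $y^{-2}$ as $y\to-\infty$. In the latter limit, $\Phi(y)\simeq\Phi'(y)/|y|$, and $\rho_y$ becomes exponential with mean $1/|y|$.

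For $a\to-\infty$, the weight in Eq. (5) behaves as $|y|^{\theta-1}e^{-(y-a)^2/2}$. Thus $y/a\to1$, and $|a|x$ becomes a unit exponential variable. For $a\to+\infty$, the variables $y-a/\theta$ and $x-y$ become independent centered Gaussians with variances $1/\theta$ and 1. For $\theta\to\infty$ at fixed $a/\theta>0$, the function $y^2/2+\ln\Phi$ is strictly convex with derivative $\bar x$, so the weight concentrates at the root of $\bar x(y)=a/\theta$.

For Eq. (6), the law of total variance gives

$$\mathcal G=2-\alpha^2\,\mathbb E\bar x'(y)=1+\alpha^2\operatorname{Var}\bar x(y).$$

As $\alpha\to0$, $y\to\infty$ in probability, so $\mathcal G=2-\alpha^2+o(\alpha^2)$. As $\alpha\to\infty$, $y+\alpha$ becomes standard normal with uniformly exponential tails. Then $\operatorname{Var}\bar x\simeq\alpha^{-4}$, and $\mathcal G-1\simeq\alpha^{-2}$.
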